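\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Cannon-Thurston Maps and Distorted Edge Spaces]{Cannon-Thurston Maps for Trees of Hyperbolic Spaces with Distorted Edge Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a hyperbolic tree of hyperbolic spaces. Under the quasi-isometrically embedded condition, Mitra proved that vertex spaces have Cannon-Thurston maps to $X$, and Kapovich and Sardar proved the same for subtrees of spaces. We show that it suffices for the edge spaces to have uniform Cannon-Thurston maps to the adjacent vertex spaces. For groups this condition is also necessary: if a hyperbolic group $G$ splits as a finite graph of groups with hyperbolic vertex groups, then all vertex groups have Cannon-Thurston maps to $G$ if and only if all edge groups have Cannon-Thurston maps to their vertex groups. As applications, we settle a class of examples left open by Mitra and construct a Cannon-Thurston map between hyperbolic groups with an uncountable fiber.
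\end{abstract}

\maketitle

\section{Introduction}

Let $Y\subset X$ be hyperbolic graphs, each with its own path metric, and let $\widehat Y$, $\widehat X$ be obtained by adding their Gromov boundaries. A {\it Cannon-Thurston map} for $(Y,X)$ is a continuous map $\widehat Y\to\widehat X$ extending the inclusion \cite{CT}. For a hyperbolic subgroup $H$ of a hyperbolic group $G$, one applies this to Cayley graphs.

Suppose that $X$ is hyperbolic and is a tree of hyperbolic spaces. Mitra \cite{Mitra} proved that every vertex space has a Cannon-Thurston map to $X$, provided that the edge spaces are uniformly quasi-isometrically embedded in the vertex spaces. This is the {\it qi-embedded condition} of Bestvina and Feighn \cite{BF}. The theorem has been extended to relatively hyperbolic spaces by Mj and Pal \cite{MP}, to subtrees of spaces by Kapovich and Sardar \cite[Chapter 8]{KS}, and to certain subtrees of subspaces by Halder and Sardar \cite{HS}. All of these results retain the qi-embedded condition. Baker and Riley \cite[Remark 8]{BR} showed that it cannot simply be deleted; see \cite{HMS} for further non-existence results. This leaves the following.

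\smallskip

{\bf Question:} Exactly what must be assumed of the edge-to-vertex inclusions for the vertex spaces to have Cannon-Thurston maps?

\smallskip

The answer involves Mitra's criterion \cite[Lemma 2.1]{Mitra}, made uniform in the base point. Write $(x,y)^X_z$ for the Gromov product in $X$, and let $\eta:[0,\infty)\to[1,\infty)$ be non-decreasing.

\smallskip

{\bf Definition:} {\it An inclusion $Y\subset X$ is {\bf $\eta$-CT} if
$$(x,y)^Y_z\le\eta\big((x,y)^X_z\big)\qquad\text{for all }x,y,z\in Y.$$
A family of inclusions is {\bf uniformly CT} if one $\eta$ serves for all of them.}

\smallskip

An $\eta$-CT inclusion has a Cannon-Thurston map, and for groups the converse holds (Lemma \ref{cont}). Quasi-isometric embeddings are $\eta$-CT with $\eta$ affine. We place no restriction on the growth of $\eta$. Our main theorem is:

\medskip

{\bf Theorem \ref{main}:} {\it Let $X$ be a hyperbolic tree $(T)$ of hyperbolic spaces. Consider the assertions that the following families are uniformly CT:
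\begin{enumerate}
\item[(a)] the inclusions $X_e\subset X_v$ of edge spaces in adjacent vertex spaces;
\item[(b)] the inclusions $X_v\subset X$ of vertex spaces;
\item[(c)] the inclusions $X_e\subset X$ of edge spaces;
\item[(d)] the inclusions $X_S\subset X$, where $S$ is a subtree of $T$.
\end{enumerate}
Then $(a)\Rightarrow(b)\Leftrightarrow(c)\Leftrightarrow(d)$. If $X$ has bounded valence, all four are equivalent.}

\medskip

The implication $(a)\Rightarrow(d)$ contains the theorems of Mitra and of Kapovich and Sardar for hyperbolic $X$. For a single subtree $S$, the hypothesis is needed only along edges pointing away from $S$ (Theorem \ref{exist}). Bounded valence cannot be dropped from the last assertion (Section 5). For groups the Question has a complete answer:

\medskip

{\bf Theorem \ref{groups}:} {\it Let a hyperbolic group $G$ be the fundamental group of a finite graph of groups with hyperbolic vertex groups. Then the edge groups are hyperbolic, and the following are equivalent:
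\begin{enumerate}
\item[(a)] every inclusion of an edge group in a vertex group has a Cannon-Thurston map;
\item[(b)] every vertex group has a Cannon-Thurston map to $G$;
\item[(c)] every edge group has a Cannon-Thurston map to $G$.
\end{enumerate}}

\medskip

In \cite[Section 5]{Mitra}, Mitra described subgroups whose distortion exceeds every iterated exponential, and left open whether they have Cannon-Thurston maps. Theorem \ref{groups} shows that they do.

Under the qi-embedded condition, the Cannon-Thurston map of a vertex group is uniformly finite-to-one. This was proved by Bhattacharyya, Halder, Lazarovich and Mj \cite{BHLM}, in answer to a question of Swarup. The maps produced here can behave quite differently.

\medskip

{\bf Theorem \ref{fiber}:} {\it There are a hyperbolic group $G$ and a free subgroup $F$ of rank two such that the Cannon-Thurston map $\partial F\to\partial G$ exists and has an uncountable fiber.}

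\section{Preliminaries}

Graphs are simplicial and connected, with edges of length one. They need not be locally finite. Points are vertices, paths are edge paths, and a subgraph $Y$ carries its own path metric $d_Y$. A geodesic from $x$ to $y$ in $Y$ is written $[x,y]_Y$. The {\bf Gromov product} is
$$(x,y)_z=\tfrac12\big(d(x,z)+d(y,z)-d(x,y)\big).$$
It is $1$-Lipschitz in each variable. Expanding the definition gives
\begin{align}
(p,x)_w+(p,y)_w&=d(p,w)+(x,y)_w-(x,y)_p,\label{sum}\\
(p,x)_w-(p,y)_w&=(w,y)_x-(p,y)_x.\label{diff}
\end{align}
A graph is {\bf $\delta$-hyperbolic} if $(x,y)_w\ge\min\{(x,z)_w,(z,y)_w\}-\delta$ for all points $x,y,z,w$. We always take $\delta\ge1$. The Gromov boundary is defined by sequences.

\smallskip

{\bf Definitions:} {\it A subgraph $Y\subset X$ is {\bf $\eta$-proper} if $d_Y\le\eta(d_X)$ on $Y$. A {\bf $K$-quasigeodesic} is a finite sequence $(p_i)$ with $|i-j|/K-K\le d(p_i,p_j)\le K|i-j|$. A path is {\bf taut} if the length of each subpath is at most three times the distance between its ends. It is {\bf $h$-taut} if this holds for subpaths of length at most $h$.}

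\smallskip

Let $\beta$ be a path whose initial point $m$ is a point of $\beta$ nearest to $u$. For $u'\in[u,m]$ and $w\in\beta$ we have $d(u',m)\le d(u',w)$, and hence $d(m,w)\le2d(u',w)$. So in any graph:
\begin{enumerate}
\item[(T)] The path $[u,m]\cup\beta$ is taut if $\beta$ is geodesic. It is $h$-taut if all subpaths of $\beta$ of length at most $h$ are geodesic.
\end{enumerate}

We use the following standard facts about a $\delta$-hyperbolic graph; see \cite{CDP}, \cite[III.H.1]{BH} and \cite[Lemmas 3.1, 3.2]{Mitra}. The positive integers $c,h,K$ depend only on $\delta$.
\begin{enumerate}
\item[(H1)] $(x,y)_z\le d(z,[x,y])\le(x,y)_z+c$.
\item[(H2)] Let $m,m'$ be points of $[x,y]$ nearest to $u,u'$. Then $(u,x)_m\le c$ and $(u,y)_m\le c$. If $d(m,m')>c$, then $[u,u']$ passes within $c$ of $m$. If $d(u,u')\le1$, then $d(m,m')\le c$, and points of $[m,u]$ and $[m',u']$ at equal distances from $m$ and $m'$ are at most $c$ apart.
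\item[(H3)] A $k$-quasigeodesic and a geodesic whose respective ends are at most $r$ apart lie at Hausdorff distance bounded in terms of $\delta,k,r$. In particular, if $u,u',u''$ lie in this order on a $k$-quasigeodesic, then $(u,u'')_{u'}$ is bounded in terms of $\delta,k$.
\item[(H4)] Every $h$-taut path is a $K$-quasigeodesic.
\item[(H5)] If $x,y$ are joined by a path of length at most $n$, where $n\geq1$, then $[x,y]$ lies within $c(1+\log_2n)$ of that path.
\end{enumerate}

By (H1) and (H3), the property of being uniformly CT is preserved by uniform quasi-isometries of pairs of uniformly hyperbolic graphs. It is clearly preserved by composing two inclusions. The next lemma is a form of \cite[Lemma 2.1]{Mitra}; see also \cite[Lemma 6]{BR}.

\begin{lemma}\label{cont}
An $\eta$-CT inclusion $Y\subset X$ of hyperbolic graphs has a Cannon-Thurston map. Conversely, suppose that $X$ is locally finite and that a group of automorphisms of $X$ preserves $Y$ and acts cocompactly on it. If $(Y,X)$ has a Cannon-Thurston map, then $Y\subset X$ is $\eta$-CT for some $\eta$.
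\end{lemma}

\begin{proof}
Fix $z\in Y$. Since $(x,y)^Y_z>\eta(r)$ implies $(x,y)^X_z>r$, the inclusion preserves sequences converging at infinity and their equivalence. This defines the extension. The same implication holds for boundary points up to an additive error, which gives continuity.

If no $\eta$ exists, there are $x_n,y_n,z_n\in Y$ with $(x_n,y_n)^X_{z_n}$ bounded and $(x_n,y_n)^Y_{z_n}\to\infty$. After translating and passing to a subsequence, $z_n$ is constant and $x_n,y_n$ converge to the same point of $\partial Y$. A Cannon-Thurston map would make them converge to the same point of $\partial X$, which is impossible.
\end{proof}

Call a graph {\bf $(\ell,\kappa)$-fillable} if every closed path of length $n$, regarded as a real $1$-chain, is a finite sum $\sum t_j\alpha_j$, where the $\alpha_j$ are closed paths of length at most $\ell$ and $\sum|t_j|\le\kappa n$. The same then holds for every real $1$-cycle of $\ell^1$-norm $n$, by decomposing it into circuits. For groups, the next lemma is due to Gersten and Mineyev; see \cite{Ger,Min2}. We include a proof because we need uniform constants for arbitrary graphs.

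\begin{lemma}\label{fill}
A $\delta$-hyperbolic graph is $(\ell,1)$-fillable with $\ell=\ell(\delta)$. An $(\ell,\kappa)$-fillable graph is $\delta$-hyperbolic with $\delta=\delta(\ell,\kappa)$.
\end{lemma}

\begin{proof}
By (H4), a closed path of length greater than $K^2$ has a non-geodesic subpath of length at most $h$. Shortening it splits off a closed path of length at most $2h$. Induction gives the first assertion.

For the second, let $p\in[x,y]$, and let $\alpha$ be a path from $x$ to $y$ at distance at least $D$ from $p$, where $D$ is an integer. Put $f=\max\{D-d(p,\cdot),0\}$ and $g=d(x,\cdot)$, and define a $1$-cochain by
$$\omega(u,u')=\tfrac12\big(f(u)+f(u')\big)\big(g(u')-g(u)\big).$$
Its value on a closed path is unchanged if a constant is subtracted from $f$. So $|\omega|\le\ell^2$ on closed paths of length at most $\ell$. Since $\omega(\alpha)=0$ and $\omega([x,y])=D^2$, we get
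\begin{equation}\label{area}
D^2\le2\kappa\ell^2\,\mathrm{length}(\alpha).
\end{equation}

Now let $\beta$ be a taut path from $x$ to $y$, and let $p\in[x,y]$ maximize $D=d(p,\beta)$. Move from $p$ a distance $2D$ each way along $[x,y]$, stopping early if an end is reached. Join the two resulting points to nearest points of $\beta$, and join these along $\beta$. This gives a path of length at most $20D$ at distance at least $D$ from $p$. By \eqref{area}, $D\le40\kappa\ell^2$.

Any $w\in\beta$ cuts $\beta$ into two parts, and there are equal or adjacent points of $[x,y]$ within $D$ of the first and second part respectively. By tautness, $d(w,[x,y])\le3(2D+1)+D$. Thus taut paths are uniformly Hausdorff close to geodesics.

Finally, let $m\in[x,y]$ be nearest to $z$. By (T), the paths $[z,m]\cup[m,x]$ and $[z,m]\cup[m,y]$ are taut. So $[x,y]$ lies in a uniform neighborhood of $[z,x]\cup[z,y]$, and triangles are uniformly slim.
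\end{proof}

\section{Trees of Hyperbolic Metric Spaces}

As in \cite{Mitra}, we work with graphs.

\smallskip

{\bf Definition:} {\it Let $T$ be a simplicial tree. A {\bf hyperbolic tree $(T)$ of hyperbolic spaces}, with parameters $(\delta,\eta)$, is a $\delta$-hyperbolic graph $X$ which is a union of connected subgraphs $X_v$, one for each vertex $v$ of $T$, such that:
\begin{enumerate}
\item $X_v\cap X_w=\emptyset$ if $v,w$ are distinct and not adjacent;
\item for each edge $e=[v,w]$, the graph $X_e=X_v\cap X_w$ is non-empty, connected, $\delta$-hyperbolic and $\eta$-proper in $X$.
\end{enumerate}
For a subtree $S\subset T$, put $X_S=\bigcup_{v\in S}X_v$.}

\smallskip

The usual description has disjoint vertex and edge graphs and uniformly Lipschitz attaching maps. To bring it to this form, join each point of an edge graph to its two images by new edges, and enlarge each vertex graph by the adjacent edge graphs and the new edges leading to them. This changes the spaces by uniform quasi-isometries. Hyperbolicity of the $X_v$ has been left out of the definition because it follows from Lemma \ref{hyp}.

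The proof that $(a)\Rightarrow(d)$ in Theorem \ref{main} has three parts. Let $X_n$ be the part of $X$ over the $n$-neighborhood of $S$. First, the $X_n$ are uniformly hyperbolic. Second, an excision principle shows that the inclusions $X_n\subset X_{n+1}$ are uniformly CT. Third, these two facts alone imply that $X_0\subset X$ is CT.

Throughout the section, $C$ denotes a constant depending only on $\delta,\eta$, and $C(r)$ one depending also on $r$. Their values may change from line to line.

\medskip

{\bf Pockets}

\medskip

A {\it pocket} of a pair of graphs $Y\subset X$ is a connected subgraph $Z\subset X$ such that $A=Z\cap Y$ is non-empty and connected, and every edge of $X$ with an end in $Z\setminus A$ belongs to $Z$. We call $A$ the {\it mouth} of $Z$. A path can enter or leave $Z$ only through $A$.

We say that $X$ is obtained from $Y$ by {\it attaching pockets} $Z_i$ if the $Z_i$ are pairwise disjoint pockets, $X=Y\cup\bigcup Z_i$, and their mouths $A_i$ are $\eta$-proper in $X$. In that case, the part of a path between consecutive visits to $Y$ is either an edge of $Y$ or a path in some $Z_i$ with ends in $A_i$. Replacing parts of the second kind by geodesics of $A_i$ shows that
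\begin{equation}\label{proper}
d_Y\le d_X\cdot\eta(d_X)\quad\text{on }Y.
\end{equation}

For example, in a tree of spaces, let $e$ be an edge with exactly one end in $S$. Let $Z_e$ be the union of the vertex spaces separated from $S$ by $e$. Then $X$ is obtained from $X_S$ by attaching the pockets $Z_e$, with mouths $X_e$.

\begin{lemma}\label{hyp}
Suppose a $\delta$-hyperbolic graph $X$ is obtained from $Y$ by attaching pockets with $\delta$-hyperbolic mouths. Then $Y$ is $C$-hyperbolic. In particular, in a hyperbolic tree of hyperbolic spaces all the $X_S$ are $C$-hyperbolic.
\end{lemma}

\begin{proof}
Let $\alpha$ be a closed path of length $n$ in $Y$, and fill it in $X$ by Lemma \ref{fill}. Each short closed path in the filling either lies in a single $Z_i$ or meets $Y$. In the second case, the replacement used for \eqref{proper} writes it as a sum of at most $C$ closed paths of length at most $C$, each lying in $Y$ or in one $Z_i$. Hence
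$$\alpha=\zeta_Y+\sum_i\zeta_i,$$
where $\zeta_Y$ and $\zeta_i$ are combinations of closed paths of length at most $C$ in $Y$ and in $Z_i$ respectively, and the absolute values of all the coefficients sum to at most $Cn$.

An edge of $Z_i$ not in $A_i$ occurs in none of $\alpha$, $\zeta_Y$, $\zeta_j$ $(j\ne i)$. So it does not occur in $\zeta_i$ either. Thus $\zeta_i$ is a cycle in $A_i$, and $\sum\|\zeta_i\|_1\le Cn$. Filling each $\zeta_i$ in $A_i$ shows that $Y$ is $(C,C)$-fillable. Now apply Lemma \ref{fill}.
\end{proof}

The next proposition says that the CT property depends only on the pockets, and not on the graph to which they are attached.

\begin{prop}[Excision]\label{excision}
Let $Y\subset X$ be $\delta$-hyperbolic graphs, with $X$ obtained from $Y$ by attaching pockets $Z_i$. Suppose that each $Z_i$ is also a pocket, with the same mouth $A_i$, of an $\eta$-CT pair $V_i\subset W_i$ of $\delta$-hyperbolic graphs, and that $A_i$ is $\eta$-proper in $W_i$. Then $Y\subset X$ is $\eta'$-CT, where $\eta'$ depends only on $\delta,\eta$.
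\end{prop}

We shall replace the deep excursions of an $X$-geodesic by paths in the mouths, and show that the result is a quasigeodesic of $Y$. This is a variant of the cut-and-replace procedure of Kapovich and Sardar \cite[Chapter 8]{KS}. To show that it is a quasigeodesic we construct a Lipschitz coarse left inverse $\pi$, in the spirit of Mitra's retraction.

When only one pocket is involved we drop the index $i$. On $A$ we have
$$d_W\le d_V\le d_A\le\eta(d_W),\qquad d_X\le d_Y\le d_A\le\eta(d_X).$$
So for two points of $A$, a bound on any one of these five distances bounds them all. We use this without further mention.

The {\it depth} of $u\in X$ is $d_X(u,Y)$. For $u\in Z$ it equals $d_Z(u,A)=d_W(u,A)$, and we choose a point $\bar u\in A$ nearest to $u$ in $Z$. For $u\in Y$ put $\bar u=u$.

Let $h$ be as in (H4). A path in $Z$ is {\it deep} if all its points have depth at least $h$. A path of length at most $h$, in $X$ or in $W$, which starts at such a point stays in $Z$. Hence a deep path is $h$-taut in $X$ if and only if it is $h$-taut in $W$. We call a deep $h$-taut path an {\it arch}. By (H4), an arch is a $K$-quasigeodesic in both $X$ and $W$.

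\begin{lemma}\label{arch}
If $u,u',u''$ lie in this order on an arch and have depth at most $r$, then $(\bar u,\bar u'')^V_{\bar u'}\le C(r)$.
\end{lemma}

\begin{proof}
By (H3), $(\bar u,\bar u'')^W_{\bar u'}\le C+3r$, and $V\subset W$ is $\eta$-CT.
\end{proof}

{\bf Construction of $\pi$}

\medskip

Fix $x,y\in Y$ and $\gamma=[x,y]_X$. Let $x=z_0,z_1,\dots,z_N=y$ be the points of $\gamma$ of depth at most $h$, in order. Let $\gamma_k$ be the subpath from $z_k$ to $z_{k+1}$. If $\gamma_k$ is not a single edge, call it an {\it excursion}. An excursion is an arch in one pocket, and its ends have depth $h$.

Put $s_0=0$. Put $s_{k+1}=s_k+d_V(\bar z_k,\bar z_{k+1})$ if $\gamma_k$ is an excursion, and $s_{k+1}=s_k+1$ otherwise. Then
\begin{equation}\label{sk}
d_X(z_j,z_k)\le r\quad\Longrightarrow\quad|s_j-s_k|\le C(r).
\end{equation}

For $u\in Y$, choose a point $m(u)\in\gamma$ nearest to $u$ in $X$, and a geodesic $\tau_u=[u,m(u)]_X$. If $m(u)=z_k$, put $\pi(u)=s_k$. Otherwise $m(u)$ is interior to an excursion $\gamma_k$, which it cuts into two halves. Let $a(u)$ be the last point of $\tau_u$ of depth at most $h$. By (T), the part of $\tau_u$ from $a(u)$ to $m(u)$, followed by either half of $\gamma_k$, is an arch. Writing $a=a(u)$, put
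$$\pi(u)=s_k+(\bar a,\bar z_{k+1})^V_{\bar z_k}=s_{k+1}-(\bar a,\bar z_k)^V_{\bar z_{k+1}}.$$

\begin{lemma}\label{lip}
{\rm (1)} If $d_X(m(u),z_j)\le r$, then $|\pi(u)-s_j|\le C(r)$.

{\rm (2)} $|\pi(u)-\pi(u')|\le C\,d_Y(u,u')$ for all $u,u'\in Y$.
\end{lemma}

\begin{proof}
Write $m,a,m',a'$ for $m(u),a(u),m(u'),a(u')$.

(1) By \eqref{sk} we may assume that $m$ is interior to an excursion $\gamma_k$. By symmetry we may assume $j\le k$. Then $d_X(m,z_k)\le r$, so $m$ has depth at most $h+r$ and $d_V(\bar m,\bar z_k)\le C(r)$. Lemma \ref{arch}, applied to $a,m,z_{k+1}$, gives $(\bar a,\bar z_{k+1})^V_{\bar m}\le C(r)$. Hence $0\le\pi(u)-s_k\le C(r)$, and \eqref{sk} finishes the proof.

(2) It suffices to treat adjacent $u,u'$. Then $d_X(m,m')\le c$ by (H2). If some $z_j$ lies between $m$ and $m'$, ends included, apply (1). Otherwise both are interior to the same excursion $\gamma_k$.

Assume by symmetry that $d_X(a,m)\le d_X(a',m')$. Let $b$ be the point of $\tau_{u'}$ with $d_X(b,m')=d_X(a,m)$. It lies between $a'$ and $m'$, and $d_X(a,b)\le c$ by (H2). So $b$ has depth at most $h+c$, and $d_V(\bar a,\bar b)\le C$. Applying Lemma \ref{arch} to $a',b,z_k$ and to $a',b,z_{k+1}$ gives
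$$(\bar a',\bar z_k)^V_{\bar b}\le C,\qquad(\bar a',\bar z_{k+1})^V_{\bar b}\le C.$$
By \eqref{diff}, $(\bar a',\bar z_{k+1})^V_{\bar z_k}$ is within $C$ of $(\bar b,\bar z_{k+1})^V_{\bar z_k}$. The latter is within $C$ of $(\bar a,\bar z_{k+1})^V_{\bar z_k}$.
\end{proof}

For each excursion $\gamma_k$, fix a geodesic $\beta_k=[\bar z_k,\bar z_{k+1}]_V$.

\begin{lemma}\label{inverse}
For every $p\in\beta_k$ there is $p^*\in A$ with
$$d_V(p,p^*)\le C\qquad\text{and}\qquad|\pi(p^*)-s_k-d_V(\bar z_k,p)|\le C.$$
\end{lemma}

\begin{proof}
Let $m$ be a point of $\gamma_k$ nearest to $p$ {\it in $W$}, and let $\sigma=[p,m]_W$. Since $\gamma_k$ is deep, its subpaths of length at most $h$ are geodesic in $W$. By (T), $\sigma$ followed by either half of $\gamma_k$ is $h$-taut in $W$.

Suppose $w\in\sigma$, $w'\in A$ and $d_W(w,w')\le r$. By (H3) and (H4), the products $(p,\bar z_k)^W_{w'}$ and $(p,\bar z_{k+1})^W_{w'}$ are at most $C+r$. So the same products in $V$ are at most $C(r)$. Since $(\bar z_k,\bar z_{k+1})^V_p=0$, identity \eqref{sum} in $V$ gives
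\begin{equation}\label{near}
w\in\sigma,\ w'\in A,\ d_W(w,w')\le r\quad\Longrightarrow\quad d_V(p,w')\le C(r).
\end{equation}

The path $\sigma$ runs from $V$ to $Z$, so it meets $A$. Choose $p^*\in\sigma\cap A$. Let $q$ be the last point of $\sigma$ with $d_W(q,A)\le h$, and let $\sigma'$ be the part of $\sigma$ from $q$ to $m$. Then $\sigma'$ is a deep path in $Z$, and $\sigma'$ followed by either half of $\gamma_k$ is an arch. By \eqref{near}, $p^*$ and $\bar q$ are within $C$ of $p$ in $V$. Hence $d_X(p^*,q)\le C$.

We claim that
\begin{equation}\label{foot}
(p^*,x)^X_m\le C\qquad\text{and}\qquad(p^*,y)^X_m\le C.
\end{equation}
If $m$ has depth at most $2h$, then \eqref{near} gives $d_V(p,\bar m)\le C$. So $d_X(p^*,m)\le C$, which implies \eqref{foot}. Otherwise both halves of $\gamma_k$ are longer than $h$. Consider $\sigma'$ followed by the part of $\gamma$ from $m$ to $x$, or from $m$ to $y$. Each subpath of length at most $h$ lies in $\gamma$ or in one of the two arches just described. So these two paths are $h$-taut in $X$, and \eqref{foot} follows from (H3) and (H4).

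By \eqref{diff} and \eqref{foot}, $d_X(x,m)=(m,y)^X_x$ is within $C$ of $(p^*,y)^X_x$. By (H2), the same holds with $m^*=m(p^*)$ in place of $m$. Therefore $d_X(m,m^*)\le C$.

{\it Case (a): $m^*$ is interior to $\gamma_k$.} The ends of $\tau_{p^*}$ are within $C$ of those of the $X$-quasigeodesic $\sigma'$. By (H3), $a=a(p^*)$ is within $C$, in $X$, of some $w\in\sigma'$. Then $w$ has depth at most $C$, so $d_V(p,\bar w)\le C$ by \eqref{near}. Also $d_X(\bar a,\bar w)\le C$. Hence $d_V(p,\bar a)\le C$, and $\pi(p^*)-s_k$ is within $C$ of $(p,\bar z_{k+1})^V_{\bar z_k}=d_V(\bar z_k,p)$.

{\it Case (b): $m^*$ is not interior to $\gamma_k$.} Then an end $z_j$ of $\gamma_k$ lies between $m$ and $m^*$. By Lemma \ref{lip}(1), $|\pi(p^*)-s_j|\le C$. Since $m$ is within $C$ of $z_j$, it has depth at most $C$, and \eqref{near} gives $d_V(p,\bar m)\le C$. Hence $d_V(p,\bar z_j)\le C$, so $s_k+d_V(\bar z_k,p)$ is also within $C$ of $s_j$.
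\end{proof}

\begin{proof}[Proof of Proposition \ref{excision}]
Define $\rho:\{0,\dots,s_N\}\to Y$ as follows. Put $\rho(s_k)=\bar z_k$. For each interior point $p$ of $\beta_k$, put $\rho(s_k+d_V(\bar z_k,p))=p^*$. By \eqref{proper} and Lemma \ref{inverse}, consecutive values of $\rho$ are within $C$ in $Y$. Moreover $|\pi(\rho(s))-s|\le C$ for all $s$. For $s=s_k$ this is Lemma \ref{lip}(1), since $d_X(m(\bar z_k),z_k)\le2h$. For the other $s$ it is Lemma \ref{inverse}. Lemma \ref{lip}(2) now gives
$$|s-s'|\le C\,d_Y(\rho(s),\rho(s'))+C.$$
So $\rho$ is a $C$-quasigeodesic of $Y$ from $x$ to $y$.

Let $z\in Y$ satisfy $(x,y)^X_z\le r$. By (H1), some $u\in\gamma$ has $d_X(z,u)\le r+c$. Then $u$ has depth at most $r+c$, and $d_Y(z,\bar u)\le C(r)$ by \eqref{proper}. If $u$ is one of the $z_k$, then $\bar u$ lies on $\rho$. Otherwise $u$ lies on an excursion $\gamma_k$. Then Lemma \ref{arch} and (H1) put $\bar u$ within $C(r)$ of $\beta_k$ in $V$, and hence within $C(r)$ of $\rho$ in $Y$. In both cases (H3) and (H1) give $(x,y)^Y_z\le C(r)$.
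\end{proof}

{\bf Passing to infinite depth}

\medskip

Composing $n$ inclusions which are $\eta$-CT yields only the $n$-fold iterate $\eta^{\circ n}$. The next proposition shows that to control a Gromov product of size $r$, about $r$ of the inclusions suffice.

\begin{prop}\label{exhaust}
Let $X_0\subset X_1\subset\cdots$ be $\delta$-hyperbolic subgraphs of a $\delta$-hyperbolic graph $X$. Suppose that, for each $n$, the inclusion $X_n\subset X_{n+1}$ is $\eta$-CT and $X_{n+1}$ contains every edge of $X$ with an end in $X_n$. Then $X_0\subset X$ is $\eta'$-CT, where $\eta'$ depends only on $\delta,\eta$.
\end{prop}

\begin{proof}
Write $d_n$ for the metric of $X_n$, and fix $z\in X_0$. Every path of length at most $n$ starting at $z$ lies in $X_n$. So $d_n(z,u)=d_X(z,u)$ whenever $d_X(z,u)\le n$.

Let $x\in X_0$ and $N=d_X(z,x)$. For $0\le n\le N$, choose a geodesic $\gamma_n$ from $z$ to $x$ in $X_n$, and let $p_n=p_n(x)$ be its point at distance $n$ from $z$. Then
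$$p_0=z,\qquad p_N=x,\qquad d_X(z,p_n)=n.$$
For $n<N$, let $q$ be the point preceding $p_{n+1}$ on $\gamma_{n+1}$. Then $q\in X_n$ and $d_n(z,q)=n$. Since $(z,x)^{X_{n+1}}_q=0$, we have $(z,x)^{X_n}_q\le\eta(0)$. By (H1), $q$ is within $\eta(0)+c$ of $\gamma_n$ in $X_n$. Comparing distances from $z$ gives $d_n(q,p_n)\le2\eta(0)+2c$. Therefore
$$|m-n|\le d_X(p_m,p_n)\le(2\eta(0)+2c+1)\,|m-n|,$$
so $(p_n)$ is a $C$-quasigeodesic of $X$ from $z$ to $x$. By (H3) there is $C_0=C_0(\delta,\eta)\ge2\delta$ with
\begin{equation}\label{diag}
(p_n(x),x)^X_z=n-(z,x)^X_{p_n}\ge n-C_0.
\end{equation}

Now let $x,y\in X_0$ satisfy $(x,y)^X_z\le r$, and let $n$ be the least integer greater than $r+C_0+2\delta$. Suppose that $(x,y)^{X_n}_z\ge n$. Then $x$ and $y$ are at distance at least $n$ from $z$ in $X_n$, hence also in $X$. So $p_n(x)$ and $p_n(y)$ are defined. By hyperbolicity of $X_n$, their Gromov product at $z$ in $X_n$ is at least $n-2\delta$. Hence they are at most $4\delta$ apart, and $(p_n(x),p_n(y))^X_z\ge n-2\delta$. Together with \eqref{diag} this gives $(x,y)^X_z\ge n-C_0-2\delta>r$, a contradiction.

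So $(x,y)^{X_n}_z<n$, and therefore $(x,y)^{X_0}_z\le\eta^{\circ n}(n)$.
\end{proof}

\begin{theorem}\label{exist}
Let $X$ be a hyperbolic tree $(T)$ of hyperbolic spaces with parameters $(\delta,\eta)$, and let $S\subset T$ be a subtree. Suppose that $X_e\subset X_w$ is $\eta$-CT whenever $e$ is an edge not in $S$ and $w$ is the end of $e$ farther from $S$. Then $X_S\subset X$ is $\eta'$-CT, where $\eta'$ depends only on $\delta,\eta$. In particular, the inclusion extends continuously to $\widehat{X_S}\to\widehat X$.
\end{theorem}

\begin{proof}
Let $S_n$ be the $n$-neighborhood of $S$ in $T$, and let $X_n=X_{S_n}$. By Lemma \ref{hyp}, the $X_n$ and the vertex spaces are uniformly hyperbolic. The graph $X_{n+1}$ is obtained from $X_n$ by attaching the pockets $X_w$ with $d_T(w,S)=n+1$. The mouth of $X_w$ is $X_e$, where $e$ joins $w$ to $S_n$. Each such $X_w$ is also a pocket of the $\eta$-CT pair $X_e\subset X_w$. By Proposition \ref{excision}, the inclusions $X_n\subset X_{n+1}$ are uniformly CT.

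An edge of $X$ with an end in $X_n$ lies in a vertex space meeting $X_n$, and hence in $X_{n+1}$. So Proposition \ref{exhaust} and Lemma \ref{cont} apply.
\end{proof}

{\bf The converse}

\medskip

We first show that if two directions in $Y$ are nearly identified in $X$, then the geodesic between them is strongly distorted. Compare \cite{MW}, where a related statement is proved for geodesic currents.

\begin{lemma}\label{sublinear}
Let $Y\subset X$ be $\eta$-CT, with $X$ $\delta$-hyperbolic. Given $r\ge0$ and $\epsilon>0$, there is $B=B(\delta,\eta,r,\epsilon)$ with the following property. Let $z,u,v\in Y$, and let $p$ be the point of $[z,u]_Y$ at distance $n$ from $z$. If $(u,v)^Y_z\le r$ and $(u,v)^X_z\ge n+B$, then $d_X(z,p)\le\epsilon n+B$.
\end{lemma}

\begin{proof}
Choose an integer $L\ge c/\epsilon$, and put
\begin{gather*}
D=c(2+\log_2L),\qquad R=\lceil2\eta(D+2\delta)+r\rceil+1,\\
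B=D+2\delta+4R+c.
\end{gather*}
Let $\lambda$ be the part of $[z,u]_Y$ from $z$ to $p$, and let $\gamma=[z,p]_X$.

Suppose $w\in\lambda$ is within $D$ of $\gamma$ in $X$. Then $(z,p)^X_w\le D$, so $(o,u)^X_w\le D+\delta$ for some $o\in\{z,p\}$. Since $(u,v)^X_w\ge B>D+2\delta$, hyperbolicity gives $(o,v)^X_w\le D+2\delta$. Also $(u,v)^Y_o\le(u,v)^Y_z\le r$, because $o\in[z,u]_Y$. By \eqref{sum} in $Y$,
$$d_Y(o,w)\le2\eta(D+2\delta)+r<R.$$

We may assume $n>2R$. Remove the first and last $R$ edges of $\lambda$. What remains is farther than $D$ from $\gamma$. Cut it into at most $n/L+1$ pieces of length at most $L$. By (H5), an $X$-geodesic joining the ends of a piece is farther than $c$ from $\gamma$. By (H2), the nearest points of $\gamma$ to these ends are at most $c$ apart. The first and last of all these nearest points are within $2R$ of $z$ and $p$ respectively. So $d_X(z,p)\le4R+c(n/L+1)\le\epsilon n+B$.
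\end{proof}

\begin{prop}\label{cancel}
Let $A\subset Y\subset X$ be $\delta$-hyperbolic graphs of valence at most $\Delta$, where $\Delta\ge2$. If $A\subset X$ and $Y\subset X$ are $\eta$-CT, then $A\subset Y$ is $\eta'$-CT, where $\eta'$ depends only on $\delta,\eta,\Delta$.
\end{prop}

\begin{proof}
Let $x,y,z\in A$ satisfy $(x,y)^Y_z\le r$. Put $\epsilon=1/(2c\log_2\Delta)$, and take $B=B(\delta,\eta,r+\delta,\epsilon)$ from Lemma \ref{sublinear}. Suppose that $(x,y)^A_z>\eta(n+B)$ for some positive integer $n$. It suffices to bound $n$ in terms of $\delta,\eta,\Delta,r$.

Let $\alpha=[x,y]_A$. For all $u,v\in\alpha$, the triangle inequality gives $(u,v)^A_z\ge(x,y)^A_z$, and so $(u,v)^X_z>n+B$. In particular $d_Y(z,u)>n$. Let $p(u)$ be the point of $[z,u]_Y$ at distance $n$ from $z$. By hyperbolicity of $Y$, one of $(u,x)^Y_z$ and $(u,y)^Y_z$ is at most $r+\delta$. So Lemma \ref{sublinear} gives $d_X(z,p(u))\le\epsilon n+B$. Hence $p(u)$ takes at most $\Delta^{\epsilon n+B+1}$ values.

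If $u,u'$ are adjacent on $\alpha$, then $(u,u')^Y_z\ge n$, so $d_Y(p(u),p(u'))\le4\delta$. Erase the loops from the sequence of points $p(u)$, and join consecutive terms by geodesics of $Y$. This gives a path from $p(x)$ to $p(y)$ of length at most $4\delta\Delta^{\epsilon n+B+1}$, at distance at least $n-2\delta$ from $z$ in $Y$. On the other hand, $(p(x),p(y))^Y_z\le(x,y)^Y_z\le r$. By (H1) and (H5),
$$n-2\delta-r-c\le c\big(1+\log_2(4\delta)+(B+1)\log_2\Delta\big)+n/2,$$
which bounds $n$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $X$ be a hyperbolic tree $(T)$ of hyperbolic spaces. Consider the assertions that the following families are uniformly CT:
\begin{enumerate}
\item[(a)] the inclusions $X_e\subset X_v$, where $v$ is an end of $e$;
\item[(b)] the inclusions $X_v\subset X$;
\item[(c)] the inclusions $X_e\subset X$;
\item[(d)] the inclusions $X_S\subset X$, where $S$ is a subtree of $T$.
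\end{enumerate}
Then $(a)\Rightarrow(b)\Leftrightarrow(c)\Leftrightarrow(d)$. If $X$ has bounded valence, all four are equivalent.
\end{theorem}

\begin{proof}
All the graphs below are uniformly hyperbolic, by hypothesis or by Lemma \ref{hyp}. Theorem \ref{exist} gives $(a)\Rightarrow(d)$, and $(d)\Rightarrow(b)$ is trivial.

$(b)\Rightarrow(c)$. An edge $e=[v,w]$ divides $X$ into two subtrees of spaces $Z'\supset X_v$ and $Z\supset X_w$, with $Z\cap Z'=X_e$. Now $Z$ is a pocket of $X_v\subset X$. Attaching it to $Z'$ gives $X$, so the inclusions $Z'\subset X$ are uniformly CT by Proposition \ref{excision}. Similarly $Z'$ is a pocket of $X_w\subset X$. Attaching it to $X_e$ gives $Z'$, so the inclusions $X_e\subset Z'$ are uniformly CT. Composing gives (c).

$(c)\Rightarrow(d)$. Each pocket $Z_e$ of $X_S\subset X$ is also a pocket of $X_e\subset X$. Apply Proposition \ref{excision}.

If $X$ has bounded valence, then (b) and (c) imply (a), by Proposition \ref{cancel} applied to $X_e\subset X_v\subset X$.
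\end{proof}

\section{Graphs of Hyperbolic Groups}

Let a hyperbolic group $G$ be the fundamental group of a finite graph of groups with hyperbolic vertex groups, and let $T$ be its Bass-Serre tree. We assume nothing about the edge groups.

They are finitely generated, by the following standard argument. Exhaust each edge group by an increasing sequence of finitely generated subgroups, keeping the vertex groups fixed. The resulting fundamental groups form a sequence of surjections of finitely generated groups with direct limit $G$. As $G$ is finitely presented, the sequence stabilizes. By the normal form theorem, so do the exhaustions.

Take a copy of a Cayley graph of the appropriate vertex or edge group on each of its cosets in $G$, and join these equivariantly as described after the definition in Section 3. We obtain a graph $X=\bigcup X_v$ of bounded valence on which $G$ acts properly and cocompactly. In particular $X$ is hyperbolic. The stabilizers $G_v$ and $G_e$ act properly and cocompactly on $X_v$ and $X_e$. As there are finitely many orbits of edges, the $X_e$ are $\eta$-proper in $X$ for a single $\eta$.

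We need Mineyev's theorem \cite{Min1} that hyperbolic groups satisfy linear isoperimetric inequalities for real cycles in all positive dimensions. We use it in the following form. Let $P_R(X)$ be the Rips complex, whose simplices are the finite sets of diameter at most $R$. {\it For each sufficiently large $R$ there is $\kappa$ such that every real $2$-cycle $\zeta$ in $P_R(X)$ bounds a $3$-chain of $\ell^1$-norm at most $\kappa\|\zeta\|_1$.} (The choice of contractible complex with a proper cocompact action does not matter. The real chain complexes of any two are equivariantly, hence boundedly, chain homotopy equivalent.)

\begin{lemma}\label{edgehyp}
The edge groups are hyperbolic.
\end{lemma}

\begin{proof}
Let $e=[v,w]$ divide $X$ into $Z'\supset X_v$ and $Z\supset X_w$. Let $\alpha$ be a closed path of length $n$ in $X_e$. For a large $R$ independent of $\alpha$, Lemma \ref{fill} gives $2$-chains $b_v,b_w$ in $P_R(X)$, with vertices in $X_v,X_w$ respectively, with boundary $\alpha$ and norm $O(n)$. By Mineyev's theorem, $b_v-b_w=\partial Q$ with $\|Q\|_1=O(n)$.

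Let $Q'$ be the part of $Q$ carried by simplices with all vertices in $Z'$, and put
$$b=b_v-\partial Q'=b_w+\partial(Q-Q').$$
Then $\partial b=\alpha$ and $\|b\|_1=O(n)$. By the first expression, the vertices of $b$ lie in $Z'$. By the second, they lie within $R$ of $Z$. So they lie within $R$ of $X_e$. Move each to a nearest point of $X_e$, and replace the sides of the resulting triangles by geodesics of $X_e$, using one geodesic for each pair of points. This shows that $X_e$ is $(3\eta(3R),\kappa')$-fillable for some $\kappa'$. Apply Lemma \ref{fill}.
\end{proof}

\begin{theorem}\label{groups}
Let a hyperbolic group $G$ be the fundamental group of a finite graph of groups with hyperbolic vertex groups. Then the edge groups are hyperbolic, and the following are equivalent:
\begin{enumerate}
\item[(a)] every inclusion of an edge group in a vertex group has a Cannon-Thurston map;
\item[(b)] every vertex group has a Cannon-Thurston map to $G$;
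\item[(c)] every edge group has a Cannon-Thurston map to $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{edgehyp}, $X$ is a hyperbolic tree of hyperbolic spaces, and it has bounded valence. Each of the families (a), (b), (c) of Theorem \ref{main} consists of finitely many $G$-orbits. By Lemma \ref{cont}, such a family is uniformly CT exactly when the corresponding inclusions of groups all have Cannon-Thurston maps. Apply Theorem \ref{main}.
\end{proof}

\section{Examples}

{\bf Mitra's examples.} In \cite[Section 5]{Mitra} one starts with a hyperbolic group $G_0=F_1\rtimes F_2$, where $F_1$ and $F_2$ are free of rank three. One then forms an HNN extension $G_1$ whose stable letter conjugates $F_1$ isomorphically onto a subgroup $F'$ of $F_2$, chosen so that $G_1$ is hyperbolic. The qi-embedded condition fails, because $F_1$ is distorted in $G_0$.

However, $(F_1,G_0)$ has a Cannon-Thurston map by \cite{Mitra}. So does $(F',G_0)$: the group $F'$ is a finitely generated subgroup of the free retract $F_2$, and hence is undistorted. By Theorem \ref{groups}, $(G_0,G_1)$ has a Cannon-Thurston map. By composition, so do $(F_1,G_1)$ and $(F_2,G_1)$.

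\medskip

{\bf An uncountable fiber.} The next group follows the same pattern, as do the examples of Barnard, Brady and Dani \cite{BBD}. The words are Rips words, as used in \cite{BR}. Put $r=200$ and
$$U_k(x,y)=xy^{kr+1}xy^{kr+2}\cdots xy^{kr+r}.$$
For $i,j\in\{1,2\}$, let $v_j=U_j(b_1,b_2)$ and $w_{ij}=a_jU_{2i+j}(a_1,a_2)$. Define
\begin{align*}
G_0&=\langle a_1,a_2,b_1,b_2\mid b_ia_jb_i^{-1}=w_{ij}\rangle,\\
G&=\langle G_0,t\mid ta_jt^{-1}=v_j\rangle,
\end{align*}
and let $F=\langle a_1,a_2\rangle$.

\begin{theorem}\label{fiber}
The group $G$ is hyperbolic, $F$ is free of rank two, and the Cannon-Thurston map $\iota:\partial F\to\partial G$ exists and has an uncountable fiber.
\end{theorem}

\begin{proof}
Every relator is longer than $r^2$. A subword of length $30r$ of a cyclic relator contains, up to inversion, a word $a_1a_2^ma_1$ or $b_1b_2^mb_1$ with $m>r$. Each such word occurs only once among the relators. So both presentations satisfy $C'(1/6)$, and $G_0$ and $G$ are hyperbolic.

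None of the four positive words $w_{ij}$ is a prefix of another, and the same is true of $v_1,v_2$. So $w_{i1},w_{i2}$ do not commute, and neither do $v_1,v_2$. Hence $\phi_i:a_j\mapsto w_{ij}$ and $\psi:a_j\mapsto v_j$ are injective homomorphisms of free groups. Thus $G_0$ is a double HNN extension of the free group $F$ satisfying the qi-embedded condition, and $(F,G_0)$ has a Cannon-Thurston map.

Killing $a_1,a_2$ retracts $G_0$ onto the free group on $b_1,b_2$. So $\psi$ is a quasi-isometric embedding of $F$ in $G_0$, and $G$ is an HNN extension of $G_0$ satisfying condition (a) of Theorem \ref{groups}. Hence $(G_0,G)$ has a Cannon-Thurston map, and $\iota$ exists as a composition.

Let $P\subset\partial F$ be the compact set of infinite positive words in $a_1,a_2$. For $\xi\in P$, write $\psi(\xi)=b_{i_1}b_{i_2}\cdots$, and let $u_n$ be its prefix of length $n$. Then
$$u_na_ju_n^{-1}=\phi_{i_1}\cdots\phi_{i_n}(a_j)\quad\text{in }G_0.$$
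Since $w_{ij}$ begins with $a_j$, each of the positive words on the right is a proper prefix of the next. They converge to a word $\Phi_j(\xi)\in P$ beginning with $a_j$.

The maps $\Phi_1,\Phi_2:P\to P$ are continuous and have disjoint images. They are also injective. Indeed, $\Phi_j(\xi)$ can be cut into words from the set $\{w_{11},w_{12},w_{21},w_{22}\}$ in only one way, and this determines $i_1$ and $\lim_n\phi_{i_2}\cdots\phi_{i_n}(a_j)$. Repeating the argument determines $\psi(\xi)$, and hence $\xi$.

We use \cite[Lemma 7]{BR}: in a $C'(1/6)$ presentation, a reduced word is geodesic if no subword it shares with a cyclic conjugate of a relator, or of the inverse of one, is longer than one sixth of that relator. No cyclic relator of $G_0$ has two consecutive $b$-letters. So the subwords that $u_na_ju_n^{-1}$ shares with relators of $G_0$ have length at most three, and this word is geodesic in $G_0$. Hence $u_n$ and $u_na_ju_n^{-1}$ have the same limit in $\partial G_0$, and therefore in $\partial G$.

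If $\xi_k$ is the prefix of $\xi$ of length $k$, the elements $\psi(\xi_k)=t\xi_kt^{-1}$ form a subsequence of $(u_n)$. They converge in $\widehat G$ to $t\,\iota(\xi)$. Thus
\begin{equation}\label{double}
\iota(\Phi_1(\xi))=\iota(\Phi_2(\xi))=t\,\iota(\xi)\qquad\text{for all }\xi\in P.
\end{equation}

Fix $\xi\in P$, and choose $n_k\to\infty$ so that $t^{n_k}\iota(\xi)$ converges to some $p\in\partial G$. For each sequence $J=(j_1,j_2,\dots)$ in $\{1,2\}$, let $\xi_J$ be a subsequential limit of $\Phi_{j_1}\cdots\Phi_{j_{n_k}}(\xi)$. By \eqref{double} and continuity, $\iota(\xi_J)=p$. For every $n$, the point $\xi_J$ lies in the compact set $\Phi_{j_1}\cdots\Phi_{j_n}(P)$. These sets are disjoint for distinct $(j_1,\dots,j_n)$. So $J\mapsto\xi_J$ is injective, and $\iota^{-1}(p)$ is uncountable.
\end{proof}

{\bf Unbounded valence.} Finally, we show that $(c)\Rightarrow(a)$ in Theorem \ref{main} can fail without bounded valence. By \cite{BR}, there is a pair of hyperbolic groups $H<G$ with no Cannon-Thurston map. Let $\Gamma_H\subset\Gamma_G$ be Cayley graphs, and let $\mathcal H$ be the combinatorial horoball over $\Gamma_G$ \cite[Section 3]{GM}. It is hyperbolic, and on $\Gamma_G$ its metric is $2\log_2(1+d_G)$ up to a bounded error.

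Let $T$ be a path with two edges. Take vertex graphs $\Gamma_H,\Gamma_G,\mathcal H$ and edge graphs $\Gamma_H,\Gamma_G$, attached by inclusion. Then $X$ is quasi-isometric to $\mathcal H$, and (a) fails. For $x,y,z\in\Gamma_G$ we have
$$(x,y)^{\mathcal H}_z\ge\log_2\big(1+\min\{d_G(x,z),d_G(y,z)\}\big)-O(1).$$
So a bound on this product bounds the distance from $z$ to one of $x,y$ in $\Gamma_G$, and also in $\Gamma_H$ when the three points lie there. It therefore bounds their Gromov products in the edge graphs, and (c) holds.

\end{document}
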